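\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.7cm,vmargin=3.2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[bf,compact,small]{titlesec}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\setlist[enumerate,1]{label=(\roman*)}

\begin{document}
\title{The zero set of the Zak transform of B-splines of every order and every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
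\maketitle

\begin{abstract}
We determine the zero set of the Zak transform $Z_\lambda B_n$ for all orders $n\ge2$ and all $\lambda>0$. It consists of explicit horizontal segments, or a vertical strip, and of isolated points on the lines $x=0$ and $x=1/2$. We separate the isolated points by explicit intervals and count them exactly. As an application, we characterize the integer-oversampled Gabor frames generated by any B-spline $B_n$, $n\ge 2$. This confirms a conjecture of Lemvig and Nielsen.
\end{abstract}

\section{Introduction}

For $\lambda>0$, the Zak transform
\[
Z_\lambda f(x,\nu)=\sqrt\lambda\sum_{k\in\Z}f(\lambda(x-k))\e^{2\pi ik\nu}
\]
maps $L^2(\R)$ unitarily onto $L^2([0,1)^2)$; see \cite{G}. Its modulus is $1$-periodic in both variables, so we regard its zero set as a subset of $\T^2$, where $\T=\R/\Z$. We are concerned with the centered B-splines, given by $B_1=\chi_{[-1/2,1/2)}$ and $B_{n+1}=B_n*B_1$. Throughout, $n\ge2$ and $b=1/\lambda$.

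The case $b=1$ belongs to the theory of Schoenberg's exponential Euler splines \cite{S}, and there $(1/2,1/2)$ is the only zero \cite{JRS}. Lemvig and Nielsen \cite{LN} found horizontal segments of zeros when $b$ is near one of the integers $2,3,\dots$. The work closest to ours is that of Hasannasab and Lemvig \cite{HL}. They determined the zero set for all $n$ when $b\le1$, and for all $b$ when $n=2$. The hat spline $B_2$ was treated independently by Stangl and Frederick \cite{SF}. For $n\ge3$ and $b>1$, the results of \cite{HL} concern finitely many horizontal lines, together with some observations on the lines $x=0$ and $x=1/2$.

In this paper we find the zero set for all $n$ and $b$ (Theorem~\ref{thm:main}). Let $b>1$ be a non-integer and $N=\lfloor b\rfloor$. Each fraction $s/M\in(0,1/2)$ with $M\in\{N,N+1\}$ accounts for exactly one component of the zero set. If $n|b-M|\le1$, it is a Lemvig--Nielsen segment on the line $\nu=s/M$. Otherwise it is a single point, with $x=(nM+1)/2$ and with $\nu$ strictly between $s/b$ and $s/M$. In $\T\times[0,1/2)$ there is at most one further zero, and the sign of a finite sum decides whether it is present. In total, the zero set has $2N-1$ or $2N+1$ components.

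The motivation comes from the Gabor systems
\[
\mathcal G(B_n,a,b)=\{\e^{2\pi ibk\cdot}B_n(\cdot-aj)\}_{j,k\in\Z}.
\]
When $ab=1/q$ for an integer $q\ge2$, the frame property depends only on the zeros of $Z_{1/b}B_n$ \cite{ZZ}. It fails if $b$ is within $1/(nq)$ of an integer $M\ge2$ \cite[Theorem~7]{LN}. In the remark following that theorem, Lemvig and Nielsen conjectured that this range is optimal. This was proved for $n=2$ in \cite{HL,SF}. We prove it for all $n$ and $q$ (Theorem~\ref{thm:frame}).

For $b\le 1$, the proof in \cite{HL} traps the values of the Zak transform in a sector, and we use this idea at some frequencies. At the others we work with a different cone, defined by the positivity of two sine series. Section~\ref{sec:prelim} collects the known cases and extends the aliasing lemma of \cite{HL} to arbitrary frequencies. Section~\ref{sec:cones} introduces the two cones and confines the unknown zeros to the lines $x=0$ and $x=1/2$. Section~\ref{sec:lines} provides the transversality needed to count the zeros on these lines. The zero set is assembled in Section~\ref{sec:zeroset}, and the application to frames, which needs nothing from Section~\ref{sec:lines}, is in Section~\ref{sec:frames}.

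\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetries and known cases}

Write $Z=Z_{1/b}B_n$. Since $B_n$ is real and even, the zero set of $Z$ is invariant under $x\mapsto-x$ and under $\nu\mapsto-\nu$. It is therefore enough to consider $0\le\nu\le1/2$. For an integer $M\ge0$, let
\[
x_M=\frac{nM+1}2\in\T,\qquad
I_M=\Bigl\{x\in\T:\dist\Bigl(x-\frac{nM}2,\Z\Bigr)\ge\frac{n|b-M|}2\Bigr\}.
\]
If $n|b-M|\le1$, then $I_M$ is the closed arc of length $1-n|b-M|$ centered at $x_M$. Otherwise it is empty. We use the following results of Hasannasab and Lemvig.

\begin{proposition}[{\cite[Corollary 5.1, Propositions 4.2 and 4.3]{HL}}]\label{prop:HL}
Let $n\ge2$ and $b>0$.
\begin{enumerate}
\item If $b\le1$ and $0\le\nu<1/2$, then $Z(x,\nu)=0$ if and only if $x\in I_0$.
\item If $b>1$, then $Z(\cdot,0)$ has no zeros.
\item $Z(x,1/2)=0$ if and only if $x\in\{1/2\}\cup I_M$, where $M$ is an even integer nearest to $b$.
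\end{enumerate}
\end{proposition}

\subsection{Aliasing at arbitrary frequencies}

Let $0<\nu\le1/2$. All sequences below are real and indexed by $m\in\Z$, and they are multiplied pointwise. Put $D=m+\nu$ and $S=(-1)^m$. For $0\le u\le\pi$, put
\[
X_u=\frac{\sin(uD)}D,\qquad Y_u=\frac{\sin(um)}D,\qquad J_u=\frac{\sin(um)}m,
\]
with $J_u=u$ at $m=0$. For a sequence $f$ we write
\[
f^\vee(t)=\sum_mf_m\e^{imt}=P[f](t)-iQ[f](t),\qquad Q[f](t)=-\sum_mf_m\sin(mt).
\]
Thus $P[f]$ is even and $Q[f]$ is odd. A direct computation gives
\begin{equation}\label{eq:box}
X_u^\vee(t)=\pi\e^{-i\nu t}\chi_{(-u,u)}(t),\qquad|t|<\pi.
\end{equation}
By Poisson summation,
\begin{equation}\label{eq:poisson}
Z(x,\nu)=\sqrt b\,(\pi b)^{-n}\e^{2\pi i\nu x}\Bigl(\frac{\sin^n(\pi bD)}{D^n}\Bigr)^\vee(2\pi x).
\end{equation}
Hence Proposition~\ref{prop:HL}(i) says that, for $0<\nu<1/2$ and $0<\theta\le\pi$,
\begin{equation}\label{eq:known}
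(X_\theta^n)^\vee(t)=0\quad\Longleftrightarrow\quad\dist(t,2\pi\Z)\ge n\theta.
\end{equation}
The following family of sequences is our main object:
\begin{equation}\label{eq:c}
c=c(\nu,\theta,\phi)=\frac{\sin(\theta m+\phi)}{m+\nu},\qquad0<\theta<\pi,\quad0\le\phi\le\theta\nu.
\end{equation}

\begin{lemma}\label{lem:alias}
Let $b>1$ be a non-integer, $N=\lfloor b\rfloor$, and $0<\nu\le1/2$.
\begin{enumerate}
\item With $\theta=\pi(b-N)$,
\[
S^N\sin(\pi\nu)\frac{\sin(\pi bD)}D=\sin(\pi(N+1)\nu)X_\theta+\sin(\pi N\nu)SX_{\pi-\theta}.
\]
\item Let $M\in\{N,N+1\}$ and $s\in\Z$, and let $\nu$ lie in the closed interval with endpoints $s/b$ and $s/M$. Put $\theta=\pi|b-M|$ and $\phi=\pi|b\nu-s|$. Then $\phi\le\theta\nu$, with equality exactly when $\nu=s/M$, and
\[
Z(x,\nu)=\pm\sqrt b\,(\pi b)^{-n}\e^{2\pi i\nu x}(c^n)^\vee(2\pi x-\pi nM).
\]
For $M=N$ the sign is $(-1)^{ns}$.
\end{enumerate}
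\end{lemma}

\begin{proof}
For (i), insert $\sin(\pi kD)=S^k\sin(\pi k\nu)$, $k\in\Z$, into the identity
\[
\sin(\pi bD)\sin(\pi D)=\sin(\pi(N+1)D)\sin(\theta D)+\sin(\pi ND)\sin((\pi-\theta)D).
\]
In (ii), the number $b\nu-s$ lies between $0$ and $(b-M)\nu$. The assertion follows from \eqref{eq:poisson} and $\sin(\pi bD)=(-1)^sS^M\sin\bigl(\pi(b-M)m+\pi(b\nu-s)\bigr)$.
\end{proof}

\subsection{Products of the sequences $X_u$}

\begin{lemma}\label{lem:products}
Suppose that a closed convex cone in $\ell^2(\Z)$ contains every $X_u$, $0\le u\le\pi$, and is invariant under multiplication by $X_\pi$. Then it contains all nonempty finite products of these sequences.
\end{lemma}

\begin{proof}
For $u,v\in[0,\pi]$ we have $X_uX_v=\frac12\int_{|u-v|}^{u+v}D^{-1}\sin(yD)\,dy$. If $u+v>\pi$, we split the integral at $2\pi-u-v$ and obtain
\[
X_uX_v=\frac12\int_{|u-v|}^{2\pi-u-v}X_y\,dy+X_\pi X_{u+v-\pi}.
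\]
In both cases all indices lie in $[0,\pi]$. The lemma follows by induction on the number of factors.
\end{proof}

\section{The Zak transform $Z_\lambda B_n$ for $\lambda<1$}\label{sec:cones}

We first treat the frequencies at which the two coefficients in Lemma~\ref{lem:alias}(i) have the same sign.

\begin{proposition}\label{prop:sector}
Let $b>1$ be a non-integer, $N=\lfloor b\rfloor$, and $0<\nu<1/2$. If the interval $[N\nu,(N+1)\nu]$ contains no integer, then $Z(\cdot,\nu)$ has no zeros.
\end{proposition}

\begin{proof}
Let $\Gamma=\{z:\im z\ge0,\ \im(\e^{i\pi\nu}\bar z)\ge0\}$ be the sector between the arguments $0$ and $\pi\nu$. Put $F_f(t)=\e^{i\nu t}f^\vee(t)$, and let $\cC$ be the closed convex cone of all $f\in\ell^2$ with $F_f\in\Gamma$ almost everywhere on $(0,\pi)$. By \eqref{eq:box}, it contains every $X_u$. It is invariant under $S$, because $F_{Sf}(t)=\e^{i\pi\nu}\overline{F_f(\pi-t)}$.

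For $f\in\cC$ and $0<t<\pi$ we have $\im F_{f/D}(t)=\int_0^t\re F_f\ge0$. The same holds with $Sf$ in place of $f$, and the two inequalities together say that $f/D\in\cC$. So $\cC$ is invariant under $X_\pi=\sin(\pi\nu)S/D$. By Lemma~\ref{lem:products}, with $\theta=\pi(b-N)$,
\[
f^{(k)}=S^kX_\theta^{n-k}X_{\pi-\theta}^k\in\cC,\qquad k=0,\dots,n.
\]
The hypothesis and Lemma~\ref{lem:alias}(i) show that $S^{nN}D^{-n}\sin^n(\pi bD)$ is, up to sign, a combination of the $f^{(k)}$ with strictly positive coefficients. A sum of elements of $\Gamma$ vanishes only if each term does. It remains to see that the continuous functions $(f^{(k)})^\vee$ have no common zero in $[0,\pi]$.

If $n\max(\theta,\pi-\theta)>\pi$, then \eqref{eq:known} shows that the function with $k=0$ or the one with $k=n$ has no zero. Otherwise $n=2$ and $\theta=\pi/2$. Then $(f^{(0)})^\vee$ vanishes only at $\pi$, and $(f^{(1)})^\vee$ only at $0$.
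\end{proof}

The remaining frequencies are covered by Lemma~\ref{lem:alias}(ii). Let $\cP$ consist of all $f$ with $f/D\in\ell^2$ such that $Q[f]$ is a nonnegative distribution on $(0,\pi)$. Here $Q[f]\in H^{-1}(0,\pi)$, so $Q[f]$ is determined by its restriction to the open interval, and it may be tested against functions in $H^1_0(0,\pi)$. Define the closed convex cone
\[
\cK=\{f\in\ell^2:\ f\in\cP\text{ and }-Df\in\cP\}.
\]
Call $f$ \emph{trivial} if $f_m=0$ for all $m\ne0$. Comparing the indices $m$ and $-m$, we see that $Q[f]=Q[Df]=0$ holds only for trivial $f$.

\begin{lemma}\label{lem:cone}
Let $0<\nu\le1/2$ and $L=-1/D$.
\begin{enumerate}
\item The cone $\cK$ is invariant under multiplication by $-S$, $J_u$, $L$, $X_\pi$ and $Y_u$.
\item If $f\in\cK$ is nontrivial, then $Q[Lf]>0$ on $(0,\pi)$.
\item If $f\in\cK$, then $-P[f]'\ge\nu Q[f]\ge0$ on $(0,\pi)$.
\item The cone $\cK$ contains $J_\theta$, $0<\theta<\pi$, and all nonempty products of the $X_u$.
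\end{enumerate}
\end{lemma}

\begin{proof}
Since $Q[f]$ is odd and $2\pi$-periodic,
\[
Q[-Sf](t)=Q[f](\pi-t),\qquad Q[J_uf](t)=\frac12\int_{|t-u|}^{\min(t+u,\,2\pi-t-u)}Q[f].
\]
Hence $-S$ and $J_u$ preserve $\cP$, and therefore also $\cK$. Multiplying $f$ by $(m^2-\nu^2)^{-1}$ amounts to integrating $Q[f]$ against the Green function
\begin{equation}\label{eq:green}
G(t,u)=\frac2\pi\sum_{m\ge1}\frac{\sin(mt)\sin(mu)}{m^2-\nu^2}
=\frac{\sin(\nu\min(t,u))\sin(\nu(\pi-\max(t,u)))}{\nu\sin(\pi\nu)},
\end{equation}
which is positive on $(0,\pi)^2$. Now
\[
Lf=\frac{2\nu f+(-Df)}{m^2-\nu^2},\qquad-D(Lf)=f.
\]
This proves (ii) and the invariance under $L$. The rest of (i) follows from
\[
X_\pi=\sin(\pi\nu)(-S)L,\qquad Y_u=(1+\nu L)J_u.
\]
Assertion (iii) follows from $-P[f]'=Q[-mf]=Q[-Df]+\nu Q[f]$.

For (iv), note that $Q[J_\theta]=0$ and that $Q[-DJ_\theta]$ is a point mass $\pi$ at $\theta$. Moreover, $Q[X_u](t)=\pi\sin(\nu t)\chi_{(0,u)}(t)$ by \eqref{eq:box}. Finally,
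\[
Q[-DX_u](t)=\cos(\nu u)\sum_m\sin(um)\sin(mt)
\]
is a point mass $\pi\cos(\nu u)\ge0$ at $u$ if $0<u<\pi$, and is zero if $u\in\{0,\pi\}$. Thus $J_\theta,X_u\in\cK$, and Lemma~\ref{lem:products} applies.
\end{proof}

\begin{theorem}\label{thm:cone}
Let $c$ be as in \eqref{eq:c}. Then $c^k\in\cK$ for every $k\ge1$. If $n\ge2$ and $\phi<\theta\nu$, then
\[
\im(c^n)^\vee(t)<0\quad\text{for }0<t<\pi,\qquad(c^n)^\vee(\pi)<c_0^n<(c^n)^\vee(0).
\]
In particular, $(c^n)^\vee$ can vanish only at $t=\pi$ modulo $2\pi$.
\end{theorem}

\begin{proof}
We have
\[
\sin(\theta\nu)\,c=\sin(\phi)X_\theta+\sin(\theta\nu-\phi)Y_\theta,
\]
and both coefficients are nonnegative. By Lemma~\ref{lem:cone}(i) and (iv), every $X_\theta^jY_\theta^{k-j}$ lies in $\cK$. Hence $c^k\in\cK$.

If $\phi<\theta\nu$, the expansion of $c^n$ contains a positive multiple of $Y_\theta^n=f+\nu Lf$, where $f=J_\theta Y_\theta^{n-1}\in\cK$ is nontrivial. So $Q[c^n]>0$ on $(0,\pi)$ by Lemma~\ref{lem:cone}(ii). By Lemma~\ref{lem:cone}(iii), the continuous function $P[c^n]$ is strictly decreasing on $[0,\pi]$. Its mean value is $c_0^n\ge0$, and the remaining inequalities follow.
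\end{proof}

\section{The Zak transform along the lines $x=0$ and $x=1/2$}\label{sec:lines}

Fix $n\ge2$ and $0<\theta<\pi$, and put $\gamma=\pi-\theta$. By Theorem~\ref{thm:cone}, it remains to find the zeros of the real function
\[
W(\nu,\phi)=(c^n)^\vee(\pi)=\sum_m(-1)^m\Bigl(\frac{\sin(\theta m+\phi)}{m+\nu}\Bigr)^n.
\]
For $\phi>0$, let $\rho=c/c_0$ and $V=W/c_0^n=\sum_m(-1)^m\rho_m^n$. Then $S\rho=\nu z$, where
\[
z=\frac{\cos(\gamma m)-\cot(\phi)\sin(\gamma m)}D.
\]
Differentiating term by term, we get
\begin{equation}\label{eq:partials}
\partial_\nu V=n\sum_m\rho_m^{n-1}\frac{mz_m}{m+\nu},\qquad
\partial_\phi V=\frac{n\nu}{\sin^2\phi}\sum_m\rho_m^{n-1}\frac{\sin(\gamma m)}{m+\nu}.
\end{equation}

\begin{lemma}\label{lem:mono}
For $0<\nu\le1/2$ and $0<\phi\le\theta\nu$, we have $\partial_\nu V\le0<\partial_\phi V$ and $W(\nu,0)<0$. If $\nu<1/2$, then $W(\nu,\theta\nu)$ is positive for $n\theta>\pi$ and zero for $n\theta\le\pi$.
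\end{lemma}

\begin{proof}
The second sum in \eqref{eq:partials} equals $Q[L\rho^{n-1}](\gamma)$, which is positive by Lemma~\ref{lem:cone}(ii). The first equals $\nu^{-1}P[f](\pi)$ with $f=(1+\nu L)\rho^n\in\cK$. Since $P[f]$ is nonincreasing with mean $f_0=0$, this is at most zero. Theorem~\ref{thm:cone} gives $W(\nu,0)<0$.

At $\phi=\theta\nu$ we have $c^n=X_\theta^n$, which belongs to the cone $\cC$ from the proof of Proposition~\ref{prop:sector}. Thus $\e^{i\pi\nu}W\in\Gamma$, that is, $W\ge0$. The last assertion now follows from \eqref{eq:known}.
\end{proof}

In Lemma~\ref{lem:alias}(ii), the point $(\nu,\phi)$ moves along a line of slope $-\pi b$ or $\pi b$. Lemma~\ref{lem:mono} settles the negative slope. For the positive slope the two partial derivatives compete, and we need the following result.

\begin{proposition}\label{prop:trans}
Let $0<\nu<1/2$ and $0<\phi<\theta\nu$. Put $\xi=1-2\nu$ and $\omega=\theta/2-\phi$. Suppose that $\beta\in\R$ satisfies
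\[
\beta\nu\ge\pi+\phi,\qquad\text{and either}\quad\beta\xi=2\omega\quad\text{or}\quad\beta\xi\ge2\omega+\pi.
\]
If $W(\nu,\phi)=0$, then $(\partial_\nu+\beta\partial_\phi)W(\nu,\phi)>0$.
\end{proposition}

\begin{proof}
The hypotheses give $\beta=2\beta\nu+\beta\xi\ge2\pi+\theta$. Put
\[
\psi=\phi+\nu\gamma<\pi\nu,\qquad\varpi=\frac\pi{\sin(\pi\nu)},\qquad\kappa=\frac32-\pi\nu\cot(\pi\nu)\le\frac12+4\nu^2.
\]
The last inequality holds because $(1-\pi\nu\cot\pi\nu)/\nu^2=2\sum_{m\ge1}(m^2-\nu^2)^{-1}$ increases with $\nu$. The cone $\cK$ will dispose of all parameters outside a small region. Inside that region, the terms $m=0$ and $m=-1$ dominate $W$.

\medskip\noindent\emph{Step 1: The conclusion holds unless}
\begin{equation}\label{eq:B}
\beta\nu\sin(\nu\gamma)\le\kappa\sin\phi\sin\psi+\nu\gamma\sin\phi\cos\psi.
\end{equation}
Let $f=\rho^{n-1}$, a nontrivial element of $\cK$. Put $\Lambda=\beta\nu/\sin^2\phi$ and $\ell=(z+\Lambda J_\gamma)/D$. Computing sine coefficients, we find
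\[
mf_m=\frac1\pi\int_0^\pi\bigl(Q[-Df]+(\nu-m)Q[f]\bigr)\sin(mt)\,dt.
\]
Together with \eqref{eq:partials}, this yields
\[
\frac1n(\partial_\nu+\beta\partial_\phi)V=\sum_mmf_m\ell_m=\frac1\pi\int_0^\pi\bigl(Q[-Df]H_1+Q[f]H_2\bigr)\,dt,
\]
where $H_1=\sum\ell_m\sin(mt)\in H_0^1$ and $H_2=\sum(\nu-m)\ell_m\sin(mt)\in L^2$. So it suffices to show that $H_1$ and $H_2$ are positive.

Let $\zeta=\sum z_m\sin(mt)$ and $g=\pi\nu G(t,\gamma)$, with $G$ from \eqref{eq:green}. Pairing $m$ with $-m$ gives $\sum D^{-1}J_\gamma\sin(mt)=g/\nu$. Hence
\[
H_1=-\partial_\nu\zeta+\Lambda g/\nu,\qquad H_2=2\nu H_1-\zeta.
\]
From $\sum D^{-1}\sin(mt)=\varpi\sin(\nu(\pi-t))$, $0<t<2\pi$, we obtain
\[
\zeta(t)=\frac\varpi{\sin\phi}\begin{cases}\sin(\nu t)\sin(\nu\theta-\phi),&0<t<\gamma,\\ \sin(\nu(\pi-t))\sin\psi,&\gamma<t<\pi.\end{cases}
\]
As $\zeta$ is bounded below by a positive constant on compact subsets of $(0,\pi)$, it is enough to prove $H_2>0$. We use that $\nu\partial_\nu\log(\varpi\sin\nu u)\le1-\pi\nu\cot\pi\nu$ for $0<u<\pi$. For $t<\gamma$ this gives
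\[
\frac{H_2}2\ge\frac{\varpi\sin(\nu t)}{\sin\phi}\Bigl[\beta\nu\frac{\sin(\nu\theta)}{\sin\phi}-\kappa\sin(\nu\theta-\phi)-\nu\theta\cos(\nu\theta-\phi)\Bigr],
\]
and the bracket exceeds $\pi-3/2-\pi/2>0$. For $t>\gamma$ it gives
\[
\frac{H_2}2\ge\frac{\varpi\sin(\nu(\pi-t))}{\sin^2\phi}\bigl[\beta\nu\sin(\nu\gamma)-\kappa\sin\phi\sin\psi-\nu\gamma\sin\phi\cos\psi\bigr].
\]
This completes Step 1. From now on we assume \eqref{eq:B} and $W=0$.

\medskip\noindent\emph{Step 2: We have $\nu>1/4$.}
Suppose that $\nu\le1/4$. Since $\nu\gamma\cos\psi\le\sin(\nu\gamma)$, inequality \eqref{eq:B} gives $\pi\sin(\nu\gamma)\le\frac34\sin\phi\sin\psi$. As $\psi<\pi/4$, it follows that
\[
\sin(\nu\gamma)\le0.17\sin\phi,\qquad\sin\psi\le1.17\sin\phi,\qquad\nu\gamma\le1.01\sin(\nu\gamma).
\]
We have $\sin(\pi\nu)c=\sin(\psi)X_\theta-\sin(\pi\nu-\psi)SX_\gamma$. By \eqref{eq:box}, the sequences $X_\theta$ and $SX_\gamma$ are orthogonal, with squared norms $\pi\theta$ and $\pi\gamma$. Therefore
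\[
\sum_m\rho_m^2\le\frac{\nu^2(\varpi^2\sin^2\psi+\pi\gamma)}{\sin^2\phi}\le\frac{\pi^2}8\cdot1.17^2+\frac14\cdot1.01\cdot\frac34\cdot1.17<2.
\]
Thus $\sum_{m\ne0}|\rho_m|^n<1=\rho_0$, which contradicts $W=0$.

\medskip\noindent\emph{Step 3: Consequences of \eqref{eq:B}, and the case $n=2$.}
Now $\xi<1/2$ and $\kappa\le3\nu$. Put $\delta=\gamma/2$ and $\eta=\tan\delta\tan\omega$. We have $\sin(\nu\gamma)\ge2\nu\sin\delta$ and
\[
\nu\gamma\sin\phi\cos\psi\le\tfrac12\nu\gamma(1-\sin\nu\gamma)\le\tfrac12\sin(\nu\gamma).
\]
So \eqref{eq:B} implies
\begin{equation}\label{eq:B2}
(2\beta\nu-1)\sin\delta\le3\sin\phi\sin\psi\le3(1-\eta)\cos\delta\cos^2\omega.
\end{equation}
In the last step we used $\sin\phi=\cos(\omega+\delta)$ and $\sin\psi\le\sin(\phi+\delta)=\cos\omega$. Since $2\beta\nu-1\ge(2\pi+1)\sin\phi$, the first inequality gives $\sin\delta\le3/(2\pi+1)$. Hence
\begin{equation}\label{eq:delta}
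\delta<0.425,\qquad1/\cos\delta<1.1,\qquad\tan\delta<0.453,\qquad\beta>8.57.
\end{equation}
Let $r=\eta/\xi$, and define $\mu$ by $1+\mu=\beta\xi/\sin(2\omega)$. Then $r(1+\mu)=\beta\tan\delta/(2\cos^2\omega)$. Using $2\beta\nu=\beta(1-\xi)\ge2\pi$ in \eqref{eq:B2}, we get
\begin{equation}\label{eq:eta}
\eta\le\frac{3}{4\pi+1}<\frac29,\qquad\eta\tan\omega\le\frac3{2\pi-1}<0.568,\qquad r(1+\mu)\le1.784\,\frac{1-\eta}{1-\xi}.
\end{equation}

Let $n=2$. For $|u|\le\pi$ we have $\sum(-1)^mD^{-2}\e^{iuD}=\varpi(\pi\cot\pi\nu+iu)$. Since $c^2=D^{-2}\sin^2(\psi-\gamma D)$ and $2\gamma<\pi$, it follows that
\[
W=\pi\varpi\sin\psi\cos\psi\,\bigl(\tan\psi\cot(\pi\nu)-2\gamma/\pi\bigr).
\]
This is the cotangent equation of \cite{HL,SF}. In the direction $(1,\beta)$, the logarithmic derivative of $\tan\psi\cot(\pi\nu)$ is $2(\beta+\gamma)/\sin(2\psi)-2\pi/\sin(\pi\xi)$. It is positive, because $\sin(u)/u$ decreases on $(0,\pi)$ and
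\[
\pi\xi<\pi-2\psi=2\omega+\gamma\xi\le(\beta+\gamma)\xi.
\]
This proves the case $n=2$. From now on, $n\ge3$.

\medskip\noindent\emph{Step 4: The position of the zero.}
For odd $k=2m+1\ge1$, put $\epsilon_k=(-1)^{m(n+1)}$ and
\[
\alpha_k=\frac{\cos(k\delta)}{\cos\delta},\quad\sigma_k=\frac{\sin(k\delta)}{\sin\delta},\quad
p_k=\frac{k\alpha_k-\xi\eta\sigma_k}{k^2-\xi^2},\quad d_k=\frac{\xi\alpha_k-k\eta\sigma_k}{k^2-\xi^2}.
\]
Let $v_k^\pm=p_k\pm d_k=(\alpha_k\mp\eta\sigma_k)/(k\mp\xi)$. Then $c_m$ and $c_{-1-m}$ are $2(-1)^m\cos\delta\cos\omega$ times $v_k^+$ and $v_k^-$, respectively. So $W$ is a positive multiple of
\[
\Phi=\frac1{2n}\sum_k\epsilon_k\bigl((v_k^+)^n-(v_k^-)^n\bigr)=\sum_k\epsilon_kd_kh_k,\qquad h_k=\frac12\int_{-1}^1(p_k+yd_k)^{n-1}dy.
\]
Write $\sum'$ for sums over odd $k\ge3$. Put
\[
\varrho=\frac9{9-\xi^2},\qquad\Delta=\varrho\xi\bigl(r+\tfrac19\bigr),\qquad\Sigma_j=\sum\nolimits'\bigl(p_k^2+d_k^2/j\bigr)\quad(j=1,3),\qquad E=p_1^{n-3}.
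\]

We begin with the individual terms. We have $d_1=(\xi-\eta)/(1-\xi^2)$ and $p_1=1+\xi d_1$. Thus $p_1\ge1$ if $r\le1$. If $r>1$, then $\xi<\eta<2/9$ and $p_1\ge76/77$. Also $h_1\ge p_1^{n-1}$.

By \eqref{eq:delta}, we have $\alpha_3\in[0,1]$, $\sigma_3\in[0,3]$ and $|\alpha_k|\le1.1$. Furthermore $-k/3\le\sigma_k\le k$, since $\sigma_k<0$ forces $k\sin\delta>\pi\sin(\delta)/\delta>3$. Considering $k=3$ and $k\ge5$ separately, we obtain
\begin{equation}\label{eq:point}
|v_k^\pm|\le\tfrac59\le0.57p_1,\qquad|p_k|\le\varrho/3,\qquad|d_k|\le\Delta\qquad(k\ge3).
\end{equation}

Next we bound the sums. We have $\sum'k^{-2}=\pi^2/8-1<0.234$. The standard Fourier series over odd integers, together with \eqref{eq:delta}, give
\begin{align*}
\sum\nolimits'\frac{\alpha_k^2}{k^2}&=\frac{\pi(\pi-2\delta)}{8\cos^2\delta}-1\le\frac{\pi^2}8-1,\\
\sum\nolimits'\frac{\sigma_k^2}{k^2}&=\frac{\pi\delta}{4\sin^2\delta}-1\le\frac\pi4(\cot\delta+\tan\delta)-1\le\frac\pi4\cot\delta-0.64,\\
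\sum\nolimits'\frac{\alpha_k\sigma_k}{k^3}&=\frac{\pi\gamma(\pi-\gamma)}{8\sin\gamma}-1\ge\frac{\pi^3}{32}-1>-0.0311.
\end{align*}
Expanding the squares and using $\xi\eta<1/9$, we get
\begin{equation}\label{eq:squares}
\begin{aligned}
\sum\nolimits'p_k^2&\le\varrho^2(0.234+0.063\xi\eta+0.234\xi^2\eta^2)\le0.244\varrho^2,\\
\sum\nolimits'd_k^2&\le\varrho^2\bigl(0.026\xi^2+0.063\xi\eta-0.64\eta^2+\tfrac\pi4\eta\tan\omega\bigr).
\end{aligned}
\end{equation}
By \eqref{eq:eta}, the last line is at most $0.46\varrho^2$. Since $\varrho\le36/35$, we have $\Sigma_3<3/7$.

By \eqref{eq:point}, $|h_k|\le0.57^{n-3}E(p_k^2+d_k^2/3)$ for $k\ge3$. So $\Phi=0$ implies
\begin{equation}\label{eq:d1}
|d_1|p_1^2\le0.57^{n-3}\Delta\Sigma_3.
\end{equation}
If $r\le1$, then \eqref{eq:d1} and $\varrho(1-\xi^2)\le1$ give $1-r<\frac37(r+\frac19)$. Therefore, in all cases,
\[
r>\tfrac23,\qquad\xi<\tfrac13,\qquad\varrho\le\tfrac{81}{80},\qquad\Delta\le1.182\eta.
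\]
Now $(1-\eta)/(1-\xi)\le7/6$, and \eqref{eq:eta} yields $r\mu\le1.42$. If $r>1$, it yields $r\mu\le0.79$. In particular $\mu<\pi$, which rules out $\beta\xi\ge2\omega+\pi$. Hence $\beta\xi=2\omega$. By the concavity of the sine,
\[
\mu=\frac{4\int_0^\omega\sin^2y\,dy}{\sin(2\omega)}\ge\frac23\omega\tan\omega=\frac\beta3\xi\tan\omega\ge\frac{\beta^2}6\xi^2\ge12\xi^2.
\]
Since $r>2/3$, the first three terms in the second line of \eqref{eq:squares} have a negative sum. Thus
\[
\sum\nolimits'd_k^2\le\varrho^2\frac{3\pi}{4\beta}r\mu\le0.282\,r\mu,\qquad\sum\nolimits'p_k^2\le0.251.
\]
This gives
\begin{equation}\label{eq:Sigma}
\Sigma_1\le0.652,\ \ \Sigma_3\le0.385\quad(r\le1),\qquad\Sigma_1\le0.474,\ \ \Sigma_3\le0.326\quad(r>1).
\end{equation}

If $r>1$, then $-d_1p_1^2\le0.57\Delta\Sigma_3$. For $n\ge4$ this follows from \eqref{eq:d1}. For $n=3$ it holds because $\epsilon_kh_k\ge0$ and $d_k\le\varrho\xi(\frac19+\frac r3)\le0.57\Delta$ for $k\ge3$. Hence $r-1\le0.2(r+\frac19)$, and so $r<4/3$. Since $(n-1)0.57^{n-3}\le2$, we conclude from \eqref{eq:d1} and \eqref{eq:Sigma} that
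\begin{equation}\label{eq:d1b}
\tfrac23<r<\tfrac43,\qquad|d_1|\le\tfrac38\xi,\qquad(n-1)|d_1|/p_1\le\eta.
\end{equation}

\medskip\noindent\emph{Step 5: The derivative.}
Let a dot denote $\xi\,d/d\xi$ along the line of slope $\beta$ through $(\nu,\phi)$. Then $\dot\eta=(1+\mu)\eta$, and we must show that $\dot\Phi<0$. We have $kp_k=\xi d_k+\alpha_k$ and $kd_k=\xi p_k-\eta\sigma_k$. Differentiating these relations gives
\[
k\dot p_k=\xi(d_k+\dot d_k),\qquad\dot d_k-d_k=\frac{2\xi^2d_k-\mu\eta k\sigma_k}{k^2-\xi^2}.
\]
Put
\[
A_k^\pm=\frac{(v_k^+)^{n-1}\pm(v_k^-)^{n-1}}2,\qquad
R_k=\frac{kA_k^++\xi A_k^-}{k^2-\xi^2}=\frac12\Bigl(\frac{(v_k^+)^{n-1}}{k-\xi}+\frac{(v_k^-)^{n-1}}{k+\xi}\Bigr).
\]
Then $\dot\Phi=\sum\epsilon_k(A_k^+\dot d_k+A_k^-\dot p_k)$. As $\Phi=0$, we get $\dot\Phi=\dot\Phi-\Phi=\sum\epsilon_k\tau_k$, where
\begin{equation}\label{eq:tau}
\tau_k=\Bigl(\frac{2\xi^2d_k}k-\mu\eta\sigma_k\Bigr)R_k+\frac{2\xi}kd_kA_k^-+d_k(A_k^+-h_k).
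\end{equation}

Consider $k=1$. Binomial expansion in $d_1/p_1$ and \eqref{eq:d1b} show that $A_1^-$ has the sign of $d_1$ and that
\[
A_1^+\ge p_1^2E,\qquad|A_1^-|\le\eta A_1^+,\qquad0\le A_1^+-h_1\le\tfrac13\eta^2A_1^+.
\]
If $r\le1$, then $R_1\ge A_1^+$ and $\eta\le\xi\le\frac32\eta$. Hence
\[
\tau_1\le-\bigl(\mu-(\tfrac98+\tfrac34+\tfrac18)\xi^2\bigr)\eta A_1^+.
\]
If $r>1$, then $d_1<0$ and $R_1\ge(1-\xi\eta)A_1^+\ge0.95A_1^+$. Hence $\tau_1\le-(0.95\mu-\frac34\xi^2)\eta A_1^+$. In both cases, $\mu\ge12\xi^2$ and the lower bounds for $p_1$ give
\begin{equation}\label{eq:tau1}
\tau_1\le-\tfrac56\mu\eta E.
\end{equation}

Let $T_1,T_2,T_3$ be the contributions of the three terms in \eqref{eq:tau} to $\sum'\epsilon_k\tau_k/(\mu\eta E)$.

For $T_1$, note that $k|R_k|\le\frac98\,0.57^{n-3}E(p_k^2+d_k^2)$. If $n=3$, then $\epsilon_kR_k\ge0$ and $-\sigma_k\le k/3$. So for all $n\ge3$,
\[
T_1\le\frac98\Bigl(\frac{2\xi^2\Delta}{9\mu\eta}+0.57\Bigr)\Sigma_1\le0.666\,\Sigma_1.
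\]
For $T_2$, write $A_k^-=\frac{n-1}2d_k\int_{-1}^1(p_k+yd_k)^{n-2}dy$. This gives $|A_k^-|\le2E\Delta(p_k^2+d_k^2/3)^{1/2}$. By the Cauchy--Schwarz inequality,
\[
T_2\le\frac{4\xi\Delta^2}{\mu\eta}\sqrt{0.234\,\Sigma_3}\le\frac{\varrho^2(r+1/9)^2}{3r}\sqrt{0.234\,\Sigma_3}.
\]
For $T_3$, we use
\[
A_k^+-h_k=\frac{(n-1)(n-2)}4d_k^2\int_{-1}^1(1-y^2)(p_k+yd_k)^{n-3}dy.
\]
This equals $\frac23d_k^2$ for $n=3$ and $2p_kd_k^2$ for $n=4$. For $n\ge5$ its modulus is at most $4p_1^{n-5}(p_k^2+d_k^2/5)d_k^2$, because $(n-1)(n-2)0.57^{n-5}\le12$. Since $|p_k|\le0.3375$ and $|d_k|\le0.263$, we have $|A_k^+-h_k|\le0.7Ed_k^2$ in every case. Hence
\[
T_3\le0.7\cdot0.282\,\varrho\bigl(r+\tfrac19\bigr).
\]
Inserting \eqref{eq:Sigma}, we arrive at the following upper bounds:
\[
\begin{array}{c|ccc|c}
&T_1&T_2&T_3&\text{sum}\\\hline
2/3<r\le1&0.435&0.127&0.223&0.785\\
1<r<4/3&0.316&0.148&0.289&0.753
\end{array}
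\]
Both sums are less than $5/6$. By \eqref{eq:tau1}, we conclude that $\dot\Phi<0$.
\end{proof}

\section{The zero set of the Zak transform $Z_\lambda B_n$}\label{sec:zeroset}

We can now describe the zero set for all parameters. Assertions (i)--(iii) and the segments in (iv) are known from \cite{HL,LN}, and are included to make the list complete.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $b>0$ and $N=\lfloor b\rfloor$. The zeros of $Z_{1/b}B_n$ on the line $\nu=1/2$ are given by
\begin{enumerate}
\item $x\in\{1/2\}\cup I_M$, where $M$ is an even integer nearest to $b$.
\end{enumerate}
The zeros in $\T\times[0,1/2)$ are exactly the following.
\begin{enumerate}[resume]
\item If $b\le1$, the strip $I_0\times[0,1/2)$.
\item If $b\ge2$ is an integer, the lines $\nu=s/b$ with $s\in\Z$ and $0<s<b/2$.
\item If $b>1$ is not an integer:
\begin{enumerate}[label=\alph*)]
\item For each $M\in\{N,N+1\}$ and each integer $s$ with $0<s<M/2$, the segment $I_M\times\{s/M\}$ if $n|b-M|\le1$, and otherwise a single point $(x_M,\nu_{M,s})$, where $\nu_{M,s}$ lies strictly between $s/b$ and $s/M$.
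\item One further point $(1/2,\nu_*)$ with $N/(2b)<\nu_*<1/2$, present if and only if $N$ is even and
\[
\Theta_n(b):=(-1)^{nN/2}\sum_{k\ge0}(-1)^k(2k+1)B_n\Bigl(\frac{2k+1}{2b}\Bigr)>0.
\]
\end{enumerate}
\end{enumerate}
In case \textup{(iv)}, the zero set in $\T^2$ has $2N+1$ connected components if the point in \textup{b)} is present, and $2N-1$ otherwise.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:HL} gives (i) and (ii), and shows that for $b>1$ there are no zeros with $\nu=0$. So let $0<\nu<1/2$. For integer $b$ we have
\[
\frac{\sin(\pi bD)}D=\frac{\sin(\pi b\nu)}{\sin(\pi\nu)}S^{b+1}X_\pi,
\]
and (iii) follows from \eqref{eq:poisson} and \eqref{eq:known}.

Let $b>1$ be a non-integer. By Proposition~\ref{prop:sector}, zeros occur only if $s/(N+1)\le\nu\le s/N$ for an integer $s\ge1$. We split this interval at $s/b$ and apply Lemma~\ref{lem:alias}(ii) to each part, with $\theta=\pi|b-M|$. At $\nu=s/M$ we have $c=X_\theta$, and by \eqref{eq:known} the zeros form the set $I_M$. At every other $\nu$, Theorem~\ref{thm:cone} shows that the only possible zero is $x=x_M$. It is a zero exactly when
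\[
w(\nu):=W(\nu,\pi|b\nu-s|)
\]
vanishes. By Lemma~\ref{lem:mono}, $w(s/b)<0$.

Suppose first that $s/M<1/2$. If $n\theta\le\pi$, then $V(\nu,\theta\nu)=0$ and $\partial_\phi V>0$. So $w<0$ strictly between $s/b$ and $s/M$. If $n\theta>\pi$, then $w(s/M)>0$, and $w$ has a zero between these points. We claim that it is unique. For $M=N+1$, the derivative of $V$ along the line $\phi=\pi(s-b\nu)$ is $\partial_\nu V-\pi b\,\partial_\phi V<0$. For $M=N$, put $\beta=\pi b$. Then
\[
\beta\nu=\pi s+\phi,\qquad\beta\xi=2\omega+\pi(N-2s).
\]
Proposition~\ref{prop:trans} therefore gives $w'>0$ at every zero, and the claim follows. This proves a).

The only other part that meets $(0,1/2)$ is the one with $M=N=2s$, namely $s/b\le\nu\le1/2$. Here $x_M=1/2$ and $w=w_{\pi b}$, where
\[
w_\beta(\nu)=W\bigl(\nu,\theta/2-\beta(1/2-\nu)\bigr).
\]
The substitution $m\mapsto-1-m$ shows that $w_\beta(1/2)=0$. For every $\beta\ge\pi b$, Proposition~\ref{prop:trans} gives $w_\beta'>0$ at each zero with $\nu<1/2$ and $\phi>0$. In particular, $w$ has at most one zero in $(s/b,1/2)$. If $w'(1/2)<0$, it has one, because $w(s/b)<0$.

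Suppose that $w'(1/2)\ge0$ and that $w$ has such a zero. Then $w(\nu_1)>0$ for some $\nu_1\in(s/b,1/2)$. Take $\beta>\pi b$ so close to $\pi b$ that $w_\beta(\nu_1)>0$, and that the new line has $\phi>0$ at $\nu_1$. By Lemma~\ref{lem:mono},
\[
w_\beta'(1/2)=w'(1/2)+(\beta-\pi b)\,\partial_\phi W(1/2,\theta/2)>0.
\]
So $w_\beta$ is negative immediately to the left of $1/2$. Its first zero after $\nu_1$ then lies below $1/2$ and has $w_\beta'\le0$, a contradiction.

Thus the additional zero exists if and only if $w'(1/2)<0$. By Lemma~\ref{lem:alias}(ii), $w(\nu)$ is a positive constant times
\[
(-1)^{ns}\e^{-i\pi\nu}Z(1/2,\nu)=\frac{2(-1)^{ns}}{\sqrt b}\sum_{k\ge0}B_n\Bigl(\frac{2k+1}{2b}\Bigr)\cos((2k+1)\pi\nu).
\]
Hence $-w'(1/2)$ is a positive multiple of $\Theta_n(b)$, which proves b).

Finally, there are $N-1$ pairs $(M,s)$ in a), and the corresponding sets lie on distinct horizontal lines. The set in (i) is connected. The number of components follows by the symmetry $\nu\mapsto-\nu$.
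\end{proof}

\begin{remark}
Both counts occur, already for the hat spline. For $5/2<b<3$ we have $\Theta_2(b)=3-17/(2b)$, so two new zeros branch off from $(1/2,1/2)$ as $b$ passes $17/6$. The cotangent equation of \cite{HL} therefore has one solution in $(0,1)$ for $5/2<b\le17/6$, and three for $17/6<b<3$. Thus the number of solutions stated without proof in \cite[Section~6]{HL} needs to be adjusted when $b$ lies below its nearest integer.
\end{remark}

\section{The frame property of integer-oversampled Gabor systems}\label{sec:frames}

By Theorem~\ref{thm:main}, each horizontal line meets the zero set in the empty set, in a single point, or in one of the arcs $I_M$. This fact does not require the count of the isolated zeros, so it is independent of Section~\ref{sec:lines}. It determines the frame property, even for nonuniform periodic translations.

\begin{theorem}\label{thm:frame}
Let $n\ge2$ and $b>0$. Let $T\subset[0,1)$ be a finite set with at least two points, and let $g_T$ be the largest gap between consecutive points of $T+\Z$. Then
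\[
\bigl\{\e^{2\pi ibk\cdot}B_n(\cdot-(\tau+j)/b)\bigr\}_{j,k\in\Z,\ \tau\in T}
\]
is a frame for $L^2(\R)$ if and only if $n|b-M|>g_T$ for all $M\in\{0,2,3,4,\dots\}$.

In particular, if $ab=1/q$ for an integer $q\ge2$, then $\mathcal G(B_n,a,b)$ is a frame if and only if
\[
a<n\qquad\text{and}\qquad|b-M|>\frac1{nq}\quad\text{for all }M=2,3,\dots.
\]
\end{theorem}

\begin{proof}
Under $Z_{1/b}$, the frame operator becomes multiplication by the continuous function $\sum_{\tau\in T}|Z(x-\tau,\nu)|^2$ on $\T^2$; see \cite{G,ZZ}. So the system fails to be a frame exactly when the zeros on some horizontal line contain a translate of $-T$. A single point cannot contain such a translate. A closed arc does so if and only if its length is at least $1-g_T$.

By Theorem~\ref{thm:main}, the arcs of positive length that occur are exactly the $I_M$ with $M\in\{0,2,3,\dots\}$ and $n|b-M|<1$. Indeed, $I_0$ occurs at $\nu=0$, and $I_M$ with $M\ge2$ occurs at $\nu=1/M$. Their lengths are $1-n|b-M|$, which proves the first assertion.

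For the second, take $T=\{0,1/q,\dots,(q-1)/q\}$. Then $g_T=1/q$, and the condition for $M=0$ is $nb>1/q$, that is, $a<n$.
\end{proof}

\end{document}
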